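\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\mathbf 1}

\title{Sharp Zarankiewicz bounds and a structure theorem for 1-semi-equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $K_{t,\dots,t}$-free $r$-partite hypergraph on $n$ vertices, defined by a fixed formula in a $1$-semi-equational theory, has at most $t^{O(1)}n^{r-1}(\log n/\log\log n)^{c}$ edges. The exponent $c$ is explicit, independent of $t$, and in general best possible. For Boolean combinations of $m$ $(k,1)$-semi-equations, we determine the order of the bipartite Zarankiewicz function for all $t\le n$. For fixed $t$ it is $n(\log n/\log\log n)^{m-1}$, whatever the value of $k$. The proofs rest on a structure theorem: every $(k,1)$-semi-equation is a union of $2^{k-2}(k-1)!$ laminar relations. This answers a question of Chernikov and Mennen.
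\end{abstract}

\maketitle

\section{Introduction}

An indexed family of sets is \emph{$k$-wise laminar} ($k\ge2$) if no point lies in $k$ members that are pairwise incomparable under inclusion. For $k=2$ we say \emph{laminar}. The property is preserved when the ground set is restricted. Following Chernikov and Mennen \cite{CM}, a relation or partitioned formula $\phi(x;y)$ is a \emph{$(k,1)$-semi-equation} if its fibers $\{x:\phi(x;y)\}$ form a $k$-wise laminar family. A theory is \emph{$1$-semi-equational} if every partitioned formula is a Boolean combination of $(k,1)$-semi-equations, where $k$ may depend on the formula. A hypergraph $E\subseteq V_1\times\dots\times V_r$ is \emph{$K_{t,\dots,t}$-free} if it contains no product $A_1\times\dots\times A_r$ with all $|A_j|=t$.

\subsection*{Previous results}
Gou, Mirabi, Mittal, Tran and Yang \cite[Theorem~1]{GMMTY} proved that a $K_{t,\dots,t}$-free hypergraph on $n$ vertices, defined by a formula $\varphi$ in a $1$-semi-equational theory, has $O(n^{r-1}\log^c n)$ edges. Their exponent $c$ depends on $t$ as well as on $\varphi$, because each step of their induction on $r$ replaces the formula by a conjunction of $t$ copies of it. For $r=2$ and a Boolean combination of $m$ $(k,1)$-semi-equations, they obtain the exponent $m-1$ if $k=2$ and $2m-2$ if $k\ge3$.

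Independently, Tong \cite{Tong} treated $r=2$. For a conjunction of $d$ semi-equations and $d'$ negated semi-equations, he obtains the exponent $2d-2$ if $d'=0<d$ and $2d+d'-1$ if $d'>0$. In stable $1$-semi-equational theories the bipartite bound is linear, by Chernikov and Starchenko \cite{CS}.

Sharp bounds are known for axis-parallel boxes in $\mathbb R^m$. Chan and Har-Peled \cite{CH} proved the bound $O(tn(\log n/\log\log n)^{m-1})$ for point--box incidences, matching a construction of Chazelle \cite{Cha}. Chan, Keller and Smorodinsky \cite{CKS} extended it to intersection hypergraphs of boxes. Laminar families can be represented by intervals, so \cite{CH} applies to our problem when $r=k=2$. No comparable representation was known for $k\ge3$. Chernikov and Mennen \cite[Problem~2.25]{CM} asked whether every $(k,1)$-semi-equation is a Boolean combination of \emph{basic} relations, that is, relations $f(x)<g(y)$ where $f,g$ are arbitrary maps into a linear order. The question is left open in both \cite{GMMTY} and \cite{Tong}.

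\subsection*{New results}
A family $(S_y)_{y\in Y}$ of subsets of $V$ has \emph{complexity $(k,m)$} if there are $k$-wise laminar families $(F^1_y)_{y\in Y},\dots,(F^m_y)_{y\in Y}$ on $V$ and a function $\Psi\colon\{0,1\}^m\to\{0,1\}$ such that
\[
x\in S_y\iff \Psi\bigl(\ind[x\in F^1_y],\dots,\ind[x\in F^m_y]\bigr)=1 .
\]
The \emph{$j$-fibers} of $E\subseteq V_1\times\dots\times V_r$ are the sets $E_y\subseteq V_j$ obtained by fixing the other coordinates $y\in\prod_{i\ne j}V_i$. We say that $E$ has \emph{type $(k;m_1,\dots,m_{r-1})$} if its family of $j$-fibers has complexity $(k,m_j)$ for each $j\le r-1$. Nothing is assumed about the $r$-fibers. Throughout, $k,r\ge2$, $m_j\ge1$, and
\[
c=\sum_{j=1}^{r-1}(m_j-1),\qquad \lambda(x)=\frac{\log(x+16)}{\log\log(x+16)},\qquad u_+=\max\{u,0\}.
\]
Logarithms are natural, so $\lambda$ is increasing and greater than $1$ on $[0,\infty)$.

\begin{thm}\label{thm:upper}
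For each type $(k;m_1,\dots,m_{r-1})$ there are constants $C$ and $\kappa\ge1$, with $\kappa=1$ if $r=2$, such that the following holds for all $2\le t\le n$. If $E$ is a $K_{t,\dots,t}$-free hypergraph of this type with parts of size at most $n$, then
\[
|E|\le C\,n^{r-1}\Bigl(t\,\lambda(n/t)^{c}+t^{\kappa}\,\lambda(n/t)^{(c-1/2)_+}\Bigr).
\]
\end{thm}

\begin{thm}\label{thm:lower}
For each type there is $C'>0$ such that, for all $2\le t\le n$, some $K_{t,\dots,t}$-free hypergraph of this type with parts of size at most $n$ has at least $C'\,t\,n^{r-1}\lambda(n/t)^c$ edges.
\end{thm}

So the extremal number is $\Theta(t\,n^{r-1}\lambda(n/t)^c)$ for every type and every fixed $t$. If $c\ge1$, the implied constants are independent of $t$ once $n$ is large in terms of $t$. If $r=2$, they are independent of $t$ in the whole range $2\le t\le n$. In particular, for $k\ge3$ the bipartite bound $n\log^{2m-2}n$ of \cite{GMMTY} is replaced by the optimal $tn\lambda(n/t)^{m-1}$.

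Theorem~\ref{thm:upper} strengthens the main theorem of \cite{GMMTY} as follows.

\begin{cor}\label{cor:theory}
Let $T$ be $1$-semi-equational and let $\varphi(x_1,\dots,x_r;z)$ be a formula. For each $j<r$, partition its variables as $x_j$ against all the others, and write $\varphi$ as a Boolean combination of $m_j\ge1$ $(k,1)$-semi-equations. Let $E$ be a $K_{t,\dots,t}$-free hypergraph defined by an instance of $\varphi$ in a model of $T$, with parts of size at most $n$, where $n\ge3$. Then
\[
|E|=O_{T,\varphi}\!\left(t^{\kappa}\,n^{r-1}\Bigl(\frac{\log n}{\log\log n}\Bigr)^{c}\right),\qquad c=\sum_{j<r}(m_j-1).
\]
The exponents $c,\kappa$ and the implied constant are all independent of $t$.
\end{cor}

Indeed, one value of $k$ serves for all $j$, and then $E$ has type $(k;m_1,\dots,m_{r-1})$. The case $t>n$ is trivial. Proposition~\ref{prop:theory} gives a single $1$-semi-equational theory in which this order of growth in $n$ is attained for every $r$ and every $c$.

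Theorem~\ref{thm:upper} also applies to semilinear hypergraphs. A hypergraph defined by $s$ linear inequalities has type $(2;s,\dots,s)$, so the exponent $s(2^{r-1}-1)$ of Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT} drops to $(s-1)(r-1)$. For semilinear graphs, see \cite{CH,HMST}.

The main tool is the following structure theorem.

\begin{thm}\label{thm:structure}
For $w\ge1$ put $a_w=2^{w-1}w!$, and define $\gamma_1=1/2$ and $\gamma_w=\gamma_{w-1}^w/4$. Let $(F_y)_{y\in Y}$ be a $(w+1)$-wise laminar family on a set $X$.
\begin{enumerate}
\item[(a)] There are laminar families $(F_y^h)_{y\in Y}$, $1\le h\le a_w$, such that $F_y=\bigcup_h F_y^h$ for all $y$.
\item[(b)] If $X$ is finite, there is a random linear order $\prec$ on $X$ such that
\[
\Pr(S\prec F_y)\ge\gamma_w^{|S|}\qquad\text{for all $y\in Y$ and $S\subseteq X\setminus F_y$.}
\]
Here $S\prec F$ means that every point of $S$ precedes every point of $F$.
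\end{enumerate}
\end{thm}

Every relation with laminar fibers is an intersection of two basic relations \cite[Proposition~2.23]{CM}. Hence (a) solves \cite[Problem~2.25]{CM}.

\begin{cor}
Every $(k,1)$-semi-equation is a union of $2^{k-2}(k-1)!$ relations, each of which is an intersection of two basic relations.
\end{cor}

Part (a) alone would give an exponent that grows with $k$, since negation turns the union into an intersection. Part (b) removes this loss: after discarding a constant proportion of the edges, a negated semi-equation becomes a single interval condition.

\section{Proof of the structure theorem}

Knill \cite{Knill} and Tomon \cite{Tomon} proved, by induction on $k$, that $k$-wise laminar families have linear size. We also use induction. The layering below is analogous to Wright's rank of hyperplanes in CAT(0) cube complexes \cite{Wright}, and part (b) is in the spirit of the fractional dimension of posets \cite{BS}.

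A failure of laminarity is witnessed by two indices and three points. By compactness it therefore suffices to prove (a) for finite $X$ and $Y$. Empty and repeated members cause no difficulty. So let $\F$ be a $(w+1)$-wise laminar collection of distinct nonempty subsets of a finite set $X$. We use induction on $w$.

\subsection*{The case $w=1$}
Part (a) is trivial. For (b), add $X$ and all singletons to $\F$. Inclusion makes this collection a rooted tree whose leaves are the points. Order the children of each node uniformly at random, independently, and let $\prec$ be the resulting order of the leaves.

Fix $F\in\F$ and $S\subseteq X\setminus F$. For each proper ancestor $A$ of $F$, let $A'$ be the child of $A$ containing $F$, and put $S_A=S\cap(A\setminus A')$. The sets $S_A$ partition $S$. With probability at least $1/(|S_A|+1)\ge2^{-|S_A|}$, the child $A'$ comes after all children that meet $S_A$. These events are independent and together imply $S\prec F$. This proves (b).

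Any outcome of this construction also gives a standard fact that we use later:
\begin{equation}\label{eq:interval}
\text{a laminar family on a finite set consists of intervals of some linear order.}
\end{equation}

\subsection*{Layers}
Now let $w\ge2$. Put $\F_{\ge0}=\F$. Let $\F_{\ge s+1}$ consist of those members of $\F_{\ge s}$ that are contained in $w$ pairwise incomparable members of $\F_{\ge s}$. By induction on $s$, each $\F_{\ge s}$ is downward closed in $(\F,\subseteq)$. Since $w\ge2$, no maximal member of $\F_{\ge s}$ lies in $\F_{\ge s+1}$. Hence the \emph{layers} $\F_s=\F_{\ge s}\setminus\F_{\ge s+1}$ partition $\F$.

An \emph{$s$-atom} is a class of the equivalence relation ``lies in the same members of $\F_s$'' on $X$. For $F\in\F_s$ put $\widehat F=\{G\in\F_s:G\subseteq F\}$. For $x\in X$ let $\mu_s(x)$ be the set of minimal members of $\{G\in\F_s:x\in G\}$.

\begin{lem}\label{lem:layers}
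The layers have the following properties.
\begin{enumerate}
\item[(i)] If $F\in\F_s$ and $u\le s-2$, then $F$ lies in a single $u$-atom.
\item[(ii)] The family $(\widehat F)_{F\in\F_s}$ is $w$-wise laminar on the ground set $\F_s$.
\item[(iii)] The map $\mu_s$ is constant on $s$-atoms, and $|\mu_s(x)|\le w$. For $F\in\F_s$, we have $x\in F$ if and only if $\mu_s(x)\cap\widehat F\ne\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose pairwise incomparable $A_1,\dots,A_w\in\F_{\ge s-1}$ containing $F$. Suppose that $G\in\F_u$ meets $F$. Then $G,A_1,\dots,A_w$ have a common point, so $G$ is comparable with some $A_i$. Since $G\notin\F_{\ge s-1}$, downward closure excludes $G\subseteq A_i$. Thus $F\subseteq A_i\subseteq G$.

(ii) Suppose that $G$ lies in pairwise incomparable sets $\widehat F_1,\dots,\widehat F_w$. Then $F_1,\dots,F_w$ are pairwise incomparable and contain $G$. So $G\in\F_{\ge s+1}$, a contradiction.

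(iii) The set $\mu_s(x)$ is an antichain whose members contain $x$, so it has at most $w$ members. The other assertions follow from the definitions.
\end{proof}

\subsection*{Induction step for (a)}
By Lemma~\ref{lem:layers}(ii) and induction, in each layer we can write $\widehat F=\bigcup_{h\le a_{w-1}}\widehat F^{\,h}$ with each family $(\widehat F^{\,h})_{F\in\F_s}$ laminar. Fix an enumeration of $\F$. For $1\le i\le w$, let $\mu_{s,i}(x)$ be the $i$th member of $\mu_s(x)$, if there is one. For $F\in\F_s$ put
\[
F^{h,i}=\{x\in X:\mu_{s,i}(x)\text{ is defined and lies in }\widehat F^{\,h}\}.
\]
By Lemma~\ref{lem:layers}(iii), $F=\bigcup_{h,i}F^{h,i}$, and each $F^{h,i}$ is a union of $s$-atoms.

Fix $h$ and $i$. The family $(F^{h,i})_{F\in\F_s}$ is laminar, being the preimage of a laminar family under a partial map. Now let $F\in\F_s$ and $G\in\F_u$ with $u\le s-2$. Then $F^{h,i}$ lies in one $u$-atom by Lemma~\ref{lem:layers}(i), so it is contained in $G^{h,i}$ or disjoint from it. Therefore, for each $p\in\{0,1\}$, we obtain a laminar family by assigning to $F\in\F_s$ the set $F^{h,i}$ if $s\equiv p\pmod2$, and $\varnothing$ otherwise. This gives the required $2w\,a_{w-1}=a_w$ families.

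\subsection*{Induction step for (b)}
Independently for each nonempty layer $\F_s$, toss a fair coin and define a function $g_s\colon X\to\mathbb Z$ as follows. Positions in an order are counted from $1$.
\begin{itemize}
\item \emph{Heads.} Order the $s$-atoms uniformly at random. Let $g_s(x)$ be the position of the atom of $x$.
\item \emph{Tails.} Take the random order on $\F_s$ that the induction hypothesis gives for $(\widehat F)_{F\in\F_s}$. Let $g_s(x)$ be the largest position of a member of $\mu_s(x)$, or $0$ if $\mu_s(x)=\varnothing$.
\end{itemize}
In both cases $g_s$ is constant on $s$-atoms. Choose $p\in\{0,1\}$ uniformly and independently. Order $X$ lexicographically by $(g_p(x),g_{p+2}(x),\dots)$, breaking ties arbitrarily.

Fix $F\in\F_s$ and a nonempty $S\subseteq X\setminus F$. Below, $u$ ranges over the integers $0\le u\le s$ with $u\equiv s\pmod 2$. For $u<s$, let $A_u$ be the $u$-atom containing $F$. Put $x\in S$ into $S_u$ if $u<s$ is least with $x\notin A_u$, and into $S_s$ if there is no such $u$. Let $\mathcal E_u$ be the event
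\[
g_u(x)<g_u(z)\qquad\text{for all }x\in S_u,\ z\in F.
\]
For $x\in S_u$ and $z\in F$, the earlier functions $g_{u-2},g_{u-4},\dots$ agree at $x$ and $z$. Hence $S\prec F$ whenever $p\equiv s\pmod2$ and all the events $\mathcal E_u$ hold.

Put $\beta=\gamma_{w-1}^w/2\le1/4$. We claim that $\Pr(\mathcal E_u)\ge\beta^{|S_u|}$. This is trivial if $S_u=\varnothing$, so assume otherwise. If $u<s$, the case of heads gives
\[
\Pr(\mathcal E_u)\ge\frac1{2(|S_u|+1)}\ge4^{-|S_u|}\ge\beta^{|S_u|}.
\]
If $u=s$, put $S'=\bigcup_{x\in S_s}\mu_s(x)$. By Lemma~\ref{lem:layers}(iii), the set $S'$ is disjoint from $\widehat F$ and has at most $w|S_s|$ members, while $\mu_s(z)$ meets $\widehat F$ for every $z\in F$. So $\mathcal E_s$ holds if the coin shows tails and $S'$ precedes $\widehat F$. This has probability at least $\frac12\gamma_{w-1}^{w|S_s|}\ge\beta^{|S_s|}$, which proves the claim.

By independence, $\Pr(S\prec F)\ge\frac12\beta^{|S|}\ge\gamma_w^{|S|}$. This completes the proof of Theorem~\ref{thm:structure}.\qed

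\section{Four lemmas}

All sets are now finite. Given linear orders $<_1,\dots,<_m$ on $V$, a \emph{box} is an intersection of $m$ intervals, one from each order. Intervals may be empty. A set $S$ \emph{splits} a set $A$ if both $A\cap S$ and $A\setminus S$ are nonempty. The first two lemmas are consequences of Theorem~\ref{thm:structure}.

\begin{lem}\label{lem:random}
There is $\delta=\delta(k,m)\in(0,1]$ with the following property. If $(S_y)$ has complexity $(k,m)$ on $V$, then there are $m$ random linear orders on $V$, and random boxes $R_y\subseteq S_y$ for these orders, such that $\Pr(x\in R_y)\ge\delta$ whenever $x\in S_y$.
\end{lem}

\begin{proof}
Let $\Psi$ and $(F^i_y)$ witness the complexity. Choose $\sigma\in\{0,1\}^m$ uniformly. Then, independently for each $i\le m$, choose an order $<_i$ and intervals $I^i_y$ as follows.

If $\sigma_i=1$, pick uniformly one of the $a_{k-1}$ laminar families that Theorem~\ref{thm:structure}(a) gives for $(F_y^i)_y$. Call it $(I_y^i)_y$, and choose $<_i$ by \eqref{eq:interval}. Then $I^i_y\subseteq F^i_y$.

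If $\sigma_i=0$, let $<_i$ be the random order of Theorem~\ref{thm:structure}(b), and let $I^i_y$ be its largest initial segment disjoint from $F^i_y$.

Put $R_y=\bigcap_iI^i_y$ if $\Psi(\sigma)=1$, and $R_y=\varnothing$ otherwise. Then $R_y\subseteq S_y$. Given $x\in S_y$, with probability $2^{-m}$ we have $\sigma_i=\ind[x\in F_y^i]$ for all $i$. Conditionally on this, the events $x\in I_y^i$ are independent, and each has probability at least $\min\{1/a_{k-1},\gamma_{k-1}\}$.
\end{proof}

\begin{lem}\label{lem:partition}
Let $(S_y)$ have complexity $(k,m)$ on $V$. Let $d\ge m\,a_{k-1}$ and $t,p\ge1$ be integers. Every $B\subseteq V$ with $|B|=tp^{d+1}$ has a partition into $t$-element sets such that each $S_y$ splits at most a proportion $(2d+1)/p$ of the parts.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:structure}(a) and \eqref{eq:interval}, there are $d$ linear orders on $V$ such that every $S_y$ is a Boolean combination of $d$ intervals, one from each order. In each order, cut $B$ into $p$ consecutive slabs of size $|B|/p$. The common refinement has at most $p^d$ cells. Divide each cell into $t$-element parts and a remainder of fewer than $t$ points. The total size of the remainders is a multiple of $t$ and is less than $tp^d=|B|/p$. Divide their union into $t$-element parts arbitrarily.

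Each of the $d$ intervals defining $S_y$ splits at most two slabs of its own order. A part that lies in a cell and is split by $S_y$ lies in one of these at most $2d$ slabs. So the split parts contain at most $(2d+1)|B|/p$ points.
\end{proof}

\begin{lem}\label{lem:cutting}
Let $R_1,\dots,R_M$ be boxes for $m$ orders on $V$, let $g=\frac1M\sum_i\ind_{R_i}$, and let $0<\eta\le1$. There is a box $Q$ such that $g\ge\eta/2$ on $Q$ and
\[
|Q|\ge\Bigl(\frac{\eta}{5m}\Bigr)^m\,\bigl|\{x:g(x)\ge\eta\}\bigr|.
\]
\end{lem}

\begin{proof}
An \emph{end} of an interval is a gap between two consecutive points, exactly one of which is in the interval. In each order, the $M$ intervals defining the boxes have at most $2M$ ends, counted with multiplicity. Scan the gaps from left to right, and cut at a gap as soon as the number of ends seen since the last cut exceeds $\eta M/(2m)$. This produces at most $4m/\eta+1\le5m/\eta$ pieces, each with at most $\eta M/(2m)$ ends in its interior.

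The common refinement over all the orders partitions $V$ into at most $(5m/\eta)^m$ boxes. On each of them, all but at most $\eta M/2$ of the functions $\ind_{R_i}$ are constant, so $g$ varies by at most $\eta/2$. Let $Q$ be the box of the partition that contains the most points of $\{g\ge\eta\}$. If there are no such points, take $Q=\varnothing$.
\end{proof}

The last lemma recasts the range-tree argument of Chan and Har-Peled \cite{CH} (see also \cite[Section~2.1]{CKS}) in terms of blocks of fixed size, as in the indexing schemes of \cite{ASV}.

\begin{lem}\label{lem:blocks}
Let $V$ carry $m$ linear orders, let $|V|\le n$, let $\tau\ge1$ be an integer, and put $\Lambda=\lambda(n/\tau)$. There is a collection $\C$ of $\tau$-element subsets of $V$ with $|\C|=O_m(\Lambda^{m-1}n/\tau)$ such that every box $Q$ satisfies
\[
|Q|\le2\tau\,\nu(Q)+O_m\bigl(\tau\Lambda^{(m-3/2)_+}\bigr),\qquad\text{where }\nu(Q)=|\{B\in\C:B\subseteq Q\}|.
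\]
\end{lem}

\begin{proof}
We call $\tau$-element sets \emph{blocks}. The function $\nu$ is superadditive on disjoint sets and can only increase when $\C$ is enlarged. If $m=1$, take $\lfloor|V|/\tau\rfloor$ consecutive disjoint blocks. Then $|Q|\le\tau\nu(Q)+2\tau$. From now on let $m\ge2$.

\emph{Three-sided boxes.} We claim that every $W\subseteq V$ has a collection of at most $4|W|/\tau$ blocks such that
\begin{equation}\label{eq:three}
|Q|\le2\tau\nu(Q)+4\tau
\end{equation}
whenever $Q=W\cap I\cap J$, where $I$ is a $<_1$-interval and $J$ is an initial or final segment of $<_2$. By symmetry it suffices to handle initial segments with $2|W|/\tau$ blocks.

Insert the points of $W$ in the order $<_2$. The first $\tau$ points form one group. Each later point joins the group of its $<_1$-predecessor among the inserted points, or the first group if it has no predecessor. When a group reaches size $2\tau$, replace it by its two $<_1$-consecutive halves. Record each group as a block at the moment it is created. There are at most $|W|/\tau$ groups at the end, so at most $2|W|/\tau$ blocks are recorded.

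If $|W\cap J|<\tau$, then \eqref{eq:three} is trivial. Otherwise consider the groups just after $W\cap J$ has been inserted. They are $<_1$-consecutive, so $I$ splits at most two of them. Each has fewer than $2\tau$ points and contains a recorded block. This proves \eqref{eq:three}.

\emph{General boxes.} Put $b=\lceil\Lambda^{1/(2m)}\rceil\ge2$ and $h=\lceil\log_b(n/\tau+16)\rceil$. Since $\log\Lambda\ge\frac12\log\log(n/\tau+16)$, we have $h=O_m(\Lambda)$. The \emph{$<_i$-tree} of a set $W\subseteq V$ is obtained by dividing $W$ into $b$ parts that are consecutive in $<_i$ and as equal in size as possible, and repeating this to depth $h$. Empty nodes are allowed. Each leaf has at most $\lceil n/b^h\rceil\le\tau$ points.

We show by induction on $i=2,\dots,m$ that every $W\subseteq V$ has a collection of at most $4h^{i-1}|W|/\tau$ blocks such that every box $Q$ of $(W,<_1,\dots,<_i)$ satisfies
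\begin{equation}\label{eq:tree}
|Q|\le2\tau\nu(Q)+4b(3bh)^{i-2}\tau .
\end{equation}

For $i=2$, take the three-sided collections of all nonroot nodes of the $<_2$-tree. Given a nonempty box, consider the deepest node that contains its $<_2$-interval. If this node is a leaf, then $|Q|\le\tau$. Otherwise the interval meets at least two children of the node, so it meets each child in an initial or final segment. Summing \eqref{eq:three} over the $b$ children gives \eqref{eq:tree}.

For $i>2$, take the collections for $i-1$ orders of all nonroot nodes of the $<_i$-tree. An interval splits at most two nodes at each depth. It is therefore a disjoint union of at most $2bh$ nonroot nodes and subsets of at most two leaves. The resulting error term is at most $2bh\cdot4b(3bh)^{i-3}\tau+2\tau\le4b(3bh)^{i-2}\tau$.

In both cases the nodes at each depth partition $W$, which gives the bound on the number of blocks. Finally take $W=V$ and $i=m$, and note that $b^{m-1}h^{m-2}=O_m(\Lambda^{m-3/2})$.
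\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We avoid intersecting $t$ fibers, since that would raise their complexity. Instead we replace vertices by blocks, one coordinate at a time, and count the products of blocks on which $E$ has density bounded below. The forbidden configuration is used only at the end.

Implied constants depend only on the type. After permuting the first $r-1$ coordinates, assume that $m_1\le\dots\le m_{r-1}$. Define
\[
\varepsilon_0=1,\qquad \varepsilon_j=\tfrac14\,\delta(k,m_j)\,\varepsilon_{j-1},\qquad \varepsilon=\varepsilon_{r-1},\qquad d=m_{r-1}a_{k-1},
\]
and
\[
p=\bigl\lceil 2r(2d+1)t^{r-2}/\varepsilon\bigr\rceil,\qquad \tau=tp^{d+1},\qquad \kappa=1+(r-2)(d+1).
\]
Thus $\tau=O(t^\kappa)$, and $\kappa=1$ if $r=2$. Put $L=\lambda(n/t)\ge\lambda(n/\tau)$.

For $j=1,\dots,r-1$ in turn, we will choose a collection $\C_j$ of $\tau$-element subsets of $V_j$ with
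\begin{equation}\label{eq:size}
|\C_j|=O(L^{m_j-1}n/\tau).
\end{equation}
Call a tuple $(B_1,\dots,B_j,x_{j+1},\dots,x_r)$, where $B_i\in\C_i$ and $x_i\in V_i$, \emph{dense} if the product $B_1\times\dots\times B_j\times\{x_{j+1}\}\times\dots\times\{x_r\}$ contains at least $\varepsilon_j\tau^j$ edges. Let $N_j$ be the number of such dense tuples, so that $N_0=|E|$.

\subsection*{Step 1: choosing the blocks}
Given $\C_1,\dots,\C_{j-1}$, we find $\C_j$ satisfying \eqref{eq:size} and
\begin{equation}\label{eq:step}
\tau^{j-1}N_{j-1}=O\bigl(\tau^jN_j+\tau n^{r-1}L^{(c-1/2)_+}\bigr).
\end{equation}
Let $\mathcal W=\C_1\times\dots\times\C_{j-1}\times V_{j+1}\times\dots\times V_r$ and $c'=\sum_{i<j}(m_i-1)$. By \eqref{eq:size},
\begin{equation}\label{eq:W}
\tau^{j-1}|\mathcal W|=O(n^{r-1}L^{c'}).
\end{equation}
Each $\omega=(B_1,\dots,B_{j-1},x_{j+1},\dots,x_r)\in\mathcal W$ determines a set
\[
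Y_\omega=B_1\times\dots\times B_{j-1}\times\{x_{j+1}\}\times\dots\times\{x_r\}
\]
of $\tau^{j-1}$ indices of $j$-fibers. Apply Lemma~\ref{lem:random} to the family of all $j$-fibers. This gives $m_j$ random orders on $V_j$ and random boxes $R_y\subseteq E_y$. For $x\in V_j$ put
\[
f_\omega(x)=\frac1{\tau^{j-1}}\sum_{y\in Y_\omega}\ind[x\in E_y],\qquad
g_\omega(x)=\frac1{\tau^{j-1}}\sum_{y\in Y_\omega}\ind[x\in R_y].
\]
Then $0\le g_\omega\le f_\omega\le1$, and $N_{j-1}$ counts the pairs $(\omega,x)$ with $f_\omega(x)\ge\varepsilon_{j-1}$.

Put $\eta=2\varepsilon_j$. For each of these pairs, the expectation of $g_\omega(x)$ is at least $\delta(k,m_j)\varepsilon_{j-1}=2\eta$, so $\Pr(g_\omega(x)\ge\eta)\ge\eta$. Fix an outcome in which at least $\eta N_{j-1}$ pairs satisfy $g_\omega(x)\ge\eta$. Lemma~\ref{lem:cutting} gives boxes $Q_\omega$, all for the same $m_j$ orders, such that
\[
f_\omega\ge g_\omega\ge\varepsilon_j\ \text{ on }Q_\omega,\qquad
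\sum_{\omega\in\mathcal W}|Q_\omega|\ge\eta\Bigl(\frac{\eta}{5m_j}\Bigr)^{m_j}N_{j-1}.
\]

Let $\C_j$ be the collection that Lemma~\ref{lem:blocks} gives for these orders. It satisfies \eqref{eq:size}. If $B\in\C_j$ and $B\subseteq Q_\omega$, then the product determined by $\omega$ and $B$ contains $\tau^{j-1}\sum_{x\in B}f_\omega(x)\ge\varepsilon_j\tau^j$ edges. Hence $\sum_\omega\nu(Q_\omega)\le N_j$, and Lemma~\ref{lem:blocks} yields
\[
N_{j-1}=O\bigl(\tau N_j+\tau|\mathcal W|L^{(m_j-3/2)_+}\bigr).
\]
Multiply by $\tau^{j-1}$ and use \eqref{eq:W}. The exponent of $L$ in the last term becomes $c'+(m_j-3/2)_+$. If $m_j\ge2$, this is at most $c-1/2$. If $m_j=1$, it is $0$, because $m_1\le\dots\le m_j$. This proves \eqref{eq:step}.

Combining \eqref{eq:step} for $j=1,\dots,r-1$ gives
\begin{equation}\label{eq:total}
|E|=O\bigl(\tau^{r-1}N_{r-1}+\tau n^{r-1}L^{(c-1/2)_+}\bigr).
\end{equation}

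\subsection*{Step 2: counting dense tuples}
Fix $(B_1,\dots,B_{r-1})\in\C_1\times\dots\times\C_{r-1}$. Partition each $B_j$ into $t$-element parts by Lemma~\ref{lem:partition}, applied to the $j$-fibers. Choose one part $A_j$ of each $B_j$, uniformly and independently, and put $A=A_1\times\dots\times A_{r-1}$.

Let $z\in V_r$ be such that $(B_1,\dots,B_{r-1},z)$ is dense. The expected density of $E$ on $A\times\{z\}$ is at least $\varepsilon$. So $A\times\{z\}$ contains an edge with probability at least $\varepsilon$.

If $A\times\{z\}$ contains both an edge and a non-edge, then it contains such a pair differing in just one coordinate $j\le r-1$. In that case $A_j$ is split by one of the $t^{r-2}$ $j$-fibers indexed by $\prod_{i\ne j}A_i\times\{z\}$. Since $A_j$ is independent of the other $A_i$, the probability that this happens for some $j$ is at most
\[
(r-1)\,t^{r-2}\,\frac{2d+1}{p}\le\frac\varepsilon2 .
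\]
Hence $\Pr(A\times\{z\}\subseteq E)\ge\varepsilon/2$.

Since $E$ is $K_{t,\dots,t}$-free, for each $A$ there are fewer than $t$ vertices $z$ with $A\times\{z\}\subseteq E$. Taking expectations, at most $2t/\varepsilon$ vertices $z$ make $(B_1,\dots,B_{r-1},z)$ dense. By \eqref{eq:size},
\[
\tau^{r-1}N_{r-1}\le\frac{2t}{\varepsilon}\prod_{j<r}\bigl(\tau|\C_j|\bigr)=O(t\,n^{r-1}L^c).
\]
Substituting this and $\tau=O(t^\kappa)$ into \eqref{eq:total} proves Theorem~\ref{thm:upper}.\qed

\section{Lower bounds}

For $r=2$, Theorem~\ref{thm:lower} is a laminar version of Chazelle's point--box lower bound \cite{Cha,CH}. Our use of polynomial congruences follows Faure's construction of low-discrepancy point sets \cite{Faure}. The additional point here is that the $r-1$ exponents can be made to add.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a hypergraph \emph{good} if, for each $j<r$, there are $m_j$ laminar families on $V_j$ such that every $j$-fiber is an intersection of one member from each. A good hypergraph has type $(k;m_1,\dots,m_{r-1})$ for every $k\ge2$. Put $x=n/t\ge1$.

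\emph{Reduction.} It suffices to find $1\le v\le x$ and a good $K_{2,\dots,2}$-free hypergraph $H$ with parts of size at most $v$ and
\begin{equation}\label{eq:H}
|H|=\Omega\bigl(v^{r-1}\lambda(x)^c\bigr).
\end{equation}
Indeed, put $u=\lfloor x/v\rfloor\ge x/(2v)$ and replace each $V_j$ by $V_j\times\mathbb Z/u\mathbb Z$. Declare $((x_j,s_j))_{j\le r}$ to be an edge if $(x_j)_{j\le r}\in H$ and $\sum_js_j=0$. The sets $F\times\{s\}$, for $F$ in a laminar family, again form a laminar family, so the new hypergraph is good. In a complete product, $s_j$ is constant on the $j$th side, so the new hypergraph is $K_{2,\dots,2}$-free.

Next replace every vertex by $t-1$ copies. The result is good and has parts of size at most $n$. It is $K_{t,\dots,t}$-free, because any $t$ vertices of a part include copies of two different vertices. It has $(t-1)^ru^{r-1}|H|=\Omega(t\,n^{r-1}\lambda(x)^c)$ edges, as required.

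\emph{Construction.} If $x$ is bounded in terms of the type, take $v=1$ and a single edge. Otherwise choose a prime $q$ with $(\log x)^{c+1}\le q\le2(\log x)^{c+1}$, and put
\[
N=\lfloor\log_qx\rfloor-1,\qquad v=q^{N+1}\le x.
\]
For large $x$ we have $q>\max_jm_j$ and $N=\Theta(\lambda(x))$. Let $\mathcal P_j\subseteq\mathbb F_q[Z]$ be the set of polynomials $\prod_{i=1}^{m_j}(Z-i)^{\alpha_i}$ with $\alpha_i\ge0$ and $\sum_i\alpha_i=N$. Then
\[
\Delta:=\prod_{j<r}|\mathcal P_j|=\prod_{j<r}\binom{N+m_j-1}{m_j-1}=\Theta(N^c),\qquad \Delta\le(N+1)^c\le q.
\]

For $j<r$, let $V_j$ be the set of polynomials in $\mathbb F_q[Z]$ of degree at most $N$. Let $V_r$ be the set of tuples $(P_1,\dots,P_{r-1},h)$ with $P_j\in\mathcal P_j$ and $\deg h<N$. Thus $|V_j|=v$ for $j<r$, and $|V_r|=\Delta q^N\le v$. The vertices $f_1,\dots,f_{r-1}$ and $(P_1,\dots,P_{r-1},h)$ form an edge of $H$ if
\[
\sum_{j<r}(f_j\bmod P_j)=h,
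\]
where $f\bmod P$ denotes the remainder of degree less than $N$. Every choice of the $f_j$ and $P_j$ determines one $h$. So $|H|=\Delta v^{r-1}$, which gives \eqref{eq:H}.

For $j<r$, each $j$-fiber has the form
\[
\{f\in V_j:f\equiv g\bmod P_j\}=\bigcap_{i=1}^{m_j}\{f\in V_j:f\equiv g\bmod(Z-i)^{\alpha_i}\}.
\]
For fixed $i$, the residue classes modulo powers of $Z-i$ form a laminar family. Hence $H$ is good.

Finally, let $f_j\ne f_j'$ for all $j<r$. Suppose that $(P_1,\dots,P_{r-1},h)$ forms an edge with every element of $\prod_{j<r}\{f_j,f_j'\}$. Then $P_j$ divides $f_j-f_j'$, which is nonzero and has degree at most $N$. Since $P_j$ is monic of degree $N$, it is determined by $f_j-f_j'$. The edge equation then determines $h$. So there is at most one such vertex of $V_r$, and $H$ is $K_{2,\dots,2}$-free.
\end{proof}

It remains to show that the exponent in Corollary~\ref{cor:theory} is attained inside a $1$-semi-equational theory. Equip the leaves of a finite plane rooted binary tree with the left-to-right order $<$ and the ternary relation
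\[
D(u;v,w):\quad u\text{ is a descendant of the last common ancestor of $v$ and $w$},
\]
where each node is a descendant of itself. The negation of $D$ is the usual $C$-relation. These finite structures form an amalgamation class \cite{BJP}. Let $\mathbb L$ be its Fra\"iss\'e limit, the convexly ordered homogeneous binary branching $C$-relation. Its theory eliminates quantifiers and contains every universal sentence that holds in all the finite structures.

\begin{prop}\label{prop:theory}
The theory of $\mathbb L$ is $1$-semi-equational. For all $r\ge2$ and $m\ge1$, it has a formula satisfying the hypothesis of Corollary~\ref{cor:theory} with $k=2$ and $(m_1,\dots,m_{r-1})=(m,1,\dots,1)$, so that $c=m-1$, with the following property. For all $2\le t\le n$, the formula defines a $K_{t,\dots,t}$-free hypergraph with parts of size at most $n$ and $\Omega_{m}(t\,n^{r-1}\lambda(n/t)^{c})$ edges.
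\end{prop}

\begin{proof}
If the fibers of a relation form a chain, then so do the fibers of its transpose. Such a relation is therefore a $(2,1)$-semi-equation in both directions. By quantifier elimination, it suffices to write each partitioned atomic formula as a Boolean combination of formulas of this kind.

An instance of $D$ with a repeated variable is a tautology or an equality, so we may assume that the variables of $D$ are distinct. Then each atomic formula has the following property: for each of its variables, the formula or its negation always defines a $<$-convex set in that variable. This is clear for $=$, for $<$, and for the first variable of $D$. For $u\ne w$ in a finite tree, $\{v:\neg D(u;v,w)\}$ is the set of leaves below one child of the last common ancestor of $u$ and $w$. For $u=w$ it is empty. The third variable is symmetric to the second. These convexity statements are universal, so they hold in $\mathbb L$.

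An atomic formula has at most three variables, so one side of the partition contains at most one of them. If it contains none, the fibers form a chain. Otherwise, up to negation, the formula is $\chi(u;\bar v)$, where $u$ is on one side, $\bar v$ is on the other, and $\chi$ is convex in $u$. Then
\[
\chi(u;\bar v)\iff(\exists u'\le u)\,\chi(u';\bar v)\ \wedge\ (\exists u'\ge u)\,\chi(u';\bar v),
\]
and the fibers of each conjunct form a chain. This proves the first assertion.

Now let $x_1=(u_1,\dots,u_m)$ and $x_r=(v_0,v_1,w_1,\dots,v_m,w_m)$, let $x_2,\dots,x_{r-1}$ be dummy variables, and put
\[
\varphi(x_1,\dots,x_r)=\bigwedge_{i=1}^mD(u_i;v_i,w_i).
\]
Each conjunct has laminar fibers in $x_1$, and $\varphi$ has only empty or full fibers in each dummy variable. So the hypothesis of Corollary~\ref{cor:theory} holds as stated.

Take the good bipartite graph constructed in the proof of Theorem~\ref{thm:lower} for $m_1=m$. Call its sides $V$ and $W$, and delete the isolated vertices of $W$. For each $i\le m$, refine the tree of the $i$th laminar family to a plane binary tree with leaf set $V$. Every nonempty member of that family then has the form $\{u:D(u;v,w)\}$ for some leaves $v,w$. Embed the leaf structure of this tree in $\mathbb L$ by a map $e_i$.

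Send $x\in V$ to $(e_1(x),\dots,e_m(x))$. Send $y\in W$ to the tuple of the images of the $m$ pairs of leaves that describe its neighborhood, using the spare coordinate $v_0$ to make this map injective. Then $\varphi$ defines the given graph on the images. Adding $r-2$ arbitrary parts of size $n$ multiplies the number of edges by $n^{r-2}$ and creates no $K_{t,\dots,t}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:lower} shows that Theorem~\ref{thm:upper} has the optimal exponent for every vector $(m_1,\dots,m_{r-1})$. Under the stronger hypothesis of Corollary~\ref{cor:theory}, we have proved optimality for the vectors $(m,1,\dots,1)$, which include every bipartite case. We leave open whether that stronger hypothesis allows a smaller exponent when two of the $m_j$ exceed $1$.
\end{rem}

\begin{rem}
For $r=3$ one cannot take $\kappa=1$ in Theorem~\ref{thm:upper}. Let $G=\mathrm{PSL}_2(q)$ and $n=|G|$. Gowers \cite{Gowers} proved that, for an absolute constant $K$, any three subsets of $G$ of size at least $Kn^{8/9}$ contain elements $x,y,z$, respectively, with $xy=z$. So the hypergraph $\{(x,y,z):xy\ne z\}$ is $K_{t,t,t}$-free for some $t=O(n^{8/9})$. It has type $(2;1,1)$ and $n^3-n^2$ edges.
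\end{rem}

\end{document}
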